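\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hp}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal Brownian stopping between radial distributions]{Optimal Brownian stopping between radial distributions: a sharp uniqueness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

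\begin{abstract}
We minimize or maximize $\E|B_0-B_\tau|^\alpha$, $0<\alpha\ne2$, over the stopping times that take Brownian motion in $\R^d$, $d\ge2$, from a radial law $\mu$ to a radial law $\nu$. We prove that the optimizer is unique for every admissible $\nu$ if and only if $\mu$ charges no circle centred at the origin. The optimizer is then the hitting time of a union of spherical caps, up to a possible randomization at time zero. This settles the planar case left open by Ghoussoub, Kim and Lim. For $d\ge3$ it removes their assumptions of compact support, regularity and mutual singularity. Uniqueness is also proved for marginals that are invariant only under the orthogonal group of a three dimensional subspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge2$ and two probability measures $\mu,\nu$ on $\R^d$. For a Brownian motion $B$ with $B_0\sim\mu$, put
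\[
\T(\mu,\nu)=\{\tau \mid \tau\text{ is a stopping time},\ B_\tau\sim\nu,\ \E\tau<\infty\}.
\]
Stopping times may be randomized, that is, they may refer to any filtration in which $B$ is a Brownian motion. Two of them are identified when the pairs $(B,\tau)$ have the same law, and $\tau$ is \emph{non-randomized} if it is a function of the path. Given a cost $c$, the optimal Skorokhod embedding problem is
\begin{equation}\label{opt}
\text{Minimize / Maximize}\quad \E\,c(B_0,B_\tau)\quad\text{over}\quad\tau\in\T(\mu,\nu).
\end{equation}
We ask when the solution is unique and when it is a hitting time.

Beiglb\"ock, Cox and Huesmann \cite{BCH} introduced a monotonicity principle that answers such questions for many costs, mostly in dimension one. In higher dimensions, Ghoussoub, Kim and Palmer \cite{GKP,GKP2} proved uniqueness for regular marginals under a stochastic twist condition, which covers $c(x,y)=|x-y|$. The whole family $|x-y|^\alpha$, $0<\alpha\neq2$, was treated for radial marginals by Ghoussoub, Kim and Lim \cite[Theorem 1.1]{GKL}. They proved that the solution is unique and non-randomized if $d\ge3$, both marginals have compact support, and
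\begin{equation}\label{old}
\mu(\{0\})=0,\qquad \mu\in H^{-1}(\R^d),\qquad \mu(\partial\supp\mu)=0,\qquad \mu\wedge\nu=0 .
\end{equation}
They obtained uniqueness without the last condition only for the minimization problem with $\alpha\le1$. They expected the second and third conditions to be unnecessary, and they left the case $d=2$ undecided \cite[Remarks 2.8 and 2.13]{GKL}.

Our main result solves the radial problem in every dimension $d\ge2$. Let $\mathcal P_p$ be the set of probability measures on $\R^d$ with a finite $p$-th moment. We distinguish two cases:
\begin{itemize}
\item[(I)] minimization with $\alpha<2$, or maximization with $\alpha>2$;
\item[(II)] maximization with $\alpha<2$, or minimization with $\alpha>2$.
\end{itemize}

\begin{theorem}\label{main}
Let $d\ge2$, $c(x,y)=|x-y|^\alpha$ with $0<\alpha\ne2$, and $p=\max(2,\alpha)$. Fix either of the two problems \eqref{opt}. For a radial $\mu\in\mathcal P_p$ the following are equivalent.
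\begin{enumerate}
\item $\mu$ gives no mass to any circle centred at the origin, the point $\{0\}$ included.
\item For every radial $\nu\in\mathcal P_p$ with $\T(\mu,\nu)\ne\emptyset$, the problem has exactly one solution.
\end{enumerate}
When they hold, there are Borel functions $\chi:\R_+\to[0,1]$ and $b:\R_+^2\to[-\infty,\infty]$ such that the solution stops at time $0$ with probability $\chi(|B_0|)$, and otherwise at
\begin{align*}
&\inf\{t>0: |B_t-B_0|\le b(|B_0|,|B_t|)\}\quad\text{in case {\rm(I)}},\\
&\inf\{t>0: |B_t-B_0|\ge b(|B_0|,|B_t|)\}\quad\text{in case {\rm(II)}}.
\end{align*}
The solution is always non-randomized in case {\rm(II)}. In case {\rm(I)} it is non-randomized if $\mu\wedge\nu=0$.
\end{theorem}

For $d\ge3$, condition (1) only says that $\mu(\{0\})=0$. For $d=2$ it says that $|B_0|$ has no atom. The conditions \eqref{old} do not imply uniqueness in the plane (Remark \ref{false}).

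In dimension $d\ge3$ much less than radial symmetry is needed. For a subspace $E\subset\R^d$, let $O(E)$ be the group of orthogonal maps that fix $E^\perp$ pointwise.

\begin{theorem}\label{main2}
Let $c(x,y)=f(|x-y|)$, where $f\in C(\R_+)\cap C^2(0,\infty)$, $|f(r)|\le C(1+r^p)$ for some $p\ge2$, and
\[
\ell(r):=f''(r)+\frac{d-1}{r}f'(r)\quad\text{is strictly monotone.}
\]
Let $G=O(E_1)\times\dots\times O(E_k)$ for mutually orthogonal subspaces $E_i$, and let $\mu,\nu\in\mathcal P_p$ be $G$-invariant with $\T(\mu,\nu)\neq\emptyset$. Assume that the orbit $Gx$ has dimension at least two for $\mu$-a.e.\ $x$.

Then each of the problems \eqref{opt} has exactly one solution. This solution either stops at time $0$, or stops when $(B_0,B_t)$ hits a fixed Borel set. It is non-randomized if $\mu\wedge\nu=0$.
\end{theorem}

For instance, if $\mu$ is absolutely continuous, it suffices that $\mu$ and $\nu$ be radial in three of the $d$ coordinates. We prove no uniqueness result for marginals without symmetry, or for marginals in dimension $d\ge3$ whose only symmetry is $O(2)$.

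The proofs do not use duality. They combine exchanges of continuations, as in \cite{BCH}, with the symmetrization of Lim \cite{Lim}. A reflection argument, which is a finite version of \cite[Lemma 2.9]{GKL}, shows that randomization at positive times can occur only on the axis through $B_0$. This axis is polar if $d\ge3$. In the plane it is not, and the main work lies there. We show that randomization for uncountably many values of $|B_0|$ forces a first order condition on the axis. We then rule out this condition by a unique continuation argument that needs no regularity of the barrier.

Section \ref{sec2} proves Theorem \ref{main2} and the positive part of Theorem \ref{main} for $d\ge3$. Section \ref{sec3} treats the plane. Section \ref{sec4} proves that condition (1) is necessary, and does not depend on Section \ref{sec3}.

\section{Structure of optimal stopping times under rotational symmetry}\label{sec2}

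In this section $c,G,\mu,\nu$ are as in Theorem \ref{main2}, with no assumption on the orbits. Since $-f$ satisfies the same hypotheses as $f$, we consider only minimization. For $f(r)=\pm r^\alpha$ we have $\ell(r)=\pm\alpha(\alpha+d-2)r^{\alpha-2}$, which is decreasing in case (I) and increasing in case (II).

The set of laws of pairs $(B,\tau)$ is weakly closed, and it is compact under a bound on $\E\tau$ once the initial law is fixed \cite{BC,BCH}. On $\T(\mu,\nu)$ we have $d\,\E\tau=\int|y|^2d(\nu-\mu)$, and the cost is uniformly integrable. Hence \eqref{opt} has a solution.

We write $T_A=\inf\{t>0:B_t\in A\}$, and $\tau_O$ for the exit time from an open set $O$. The notation $\P^z,\P^\sigma$ indicates the starting point or the starting measure, and $B(z,r)$ is an open ball. Classical facts on polar sets, regular points and fine continuity are used freely; see \cite{AG,BlG,PS}.

\subsection{Potentials and barrier rules}

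A \emph{rule} $\xi$ from $x$ is the law of a pair $(B,\tau)$ with $B_0=x$, $\E\tau<\infty$ and $\E|B_\tau|^p<\infty$. The rules form a standard Borel space. A rule is \emph{trivial} if $\tau=0$ a.s. Let $\nu_\xi$ be the law of $B_\tau$, and let $\Cost(\xi)=\int c(x,\cdot)\,d\nu_\xi$. Conditioning an element of $\T(\mu,\nu)$ on $B_0=x$ gives its \emph{conditional rules} $\xi_x$.

Let $N$ be the Newtonian or logarithmic kernel, normalized by $\frac12\Delta N=-\delta_0$, and write $N\sigma=N*\sigma$. For $y\ne x$ put
\[
u_\xi(y)=N(y-x)-N\nu_\xi(y),\qquad Z_\xi=\{y\neq x: u_\xi(y)=0\}.
\]
The point $x$ is always excluded from the domain of $u_\xi$. The function $u_\xi$ is subharmonic. By It\^o's formula it is a density of the expected occupation measure up to $\tau$, so $u_\xi\ge0$ everywhere.

Call a finite measure \emph{regular} if it has compact support and a finite continuous potential. A measure dominated by a regular one is regular. Since $N\nu_\xi$ is finite off $x$, Lusin's theorem and the Evans--Vasilesco continuity principle show that the restriction of $\nu_\xi$ to $\R^d\setminus\{x\}$ is a countable sum of regular measures. In particular it charges no polar set.

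If $\sigma$ has compact support and a locally bounded potential, let $A^\sigma$ be the continuous additive functional for which $N\sigma(B_t)+A^\sigma_t$ is a martingale \cite[Chapters IV and VI]{BlG}. Since $dA^{\phi\sigma}=\phi(B)\,dA^\sigma$ for bounded $\phi\ge0$, optional stopping gives
\begin{equation}\label{revuz}
\E\int_0^\tau\phi(B_t)\,dA_t^\sigma=\int\phi\,u_\xi\,d\sigma .
\end{equation}

We say that $\xi$ \emph{passes through} a measure $\zeta$ if, for some stopping time $\theta$, a positive multiple of $\zeta$ is dominated by the law of $B_\theta$ on $\{\theta<\tau\}$. By tossing a coin at time $\theta$, this law can then be made equal to any small multiple of $\zeta$. If $\theta$ is the time at which $A^\sigma$ exceeds an independent exponential variable, then
\[
\E[\phi(B_\theta);\theta<\tau]=\E\int_0^\tau\phi(B_t)e^{-A^\sigma_t}dA^\sigma_t .
\]
By \eqref{revuz} this law is equivalent to $u_\xi\sigma$. Therefore, for regular $\sigma$,
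\begin{equation}\label{pass}
\sigma|_{\{u_\xi>0\}}\text{ is an increasing limit of measures through which $\xi$ passes.}
\end{equation}

\begin{definition}
A rule $\xi$ from $x$ is a \emph{barrier rule} if $\nu_\xi(\{u_\xi>0\})=0$, that is, if $\nu_\xi$ is carried by $Z_\xi\cup\{x\}$.
\end{definition}

\begin{lemma}\label{barrier}
Every rule satisfies $\tau\le T_{Z_\xi}$. A barrier rule stops at time $0$ with probability $\nu_\xi(\{x\})$, independently of the path, and otherwise at $T_{Z_\xi}$. In particular it is determined by $\nu_\xi$.
\end{lemma}

\begin{proof}
Let $K\subset Z_\xi$ be compact and let $\gamma$ be its $1$-equilibrium measure, so that
\[
v(z):=\E^ze^{-T_K}=\E^z\int_0^\infty e^{-t}dA^\gamma_t .
\]
By \eqref{revuz}, $A^\gamma_\tau=0$. Since $v(B_{T_K})=1$, the strong Markov property gives
\[
\E[e^{-T_K};T_K<\tau]=\E[e^{-\tau}v(B_\tau);T_K<\tau].
\]
As $v\le1$, this forces $\tau\le T_K$. The time $T_{Z_\xi}$ is a.s.\ the limit of a sequence of such times $T_K$, which proves the first claim.

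On $\{\tau>0\}$ we have $B_\tau\neq x$ a.s. For a barrier rule it follows that $B_\tau\in Z_\xi$, and hence $\tau=T_{Z_\xi}$, on this event. The event $\{\tau=0\}$ is known at time $0$, so it is independent of the path.
\end{proof}

\begin{lemma}\label{unique}
Suppose that $\mu$-almost all conditional rules of every solution of \eqref{opt} are barrier rules. Then the solution is unique. It is non-randomized if $\mu\wedge\nu=0$.
\end{lemma}

\begin{proof}
Let $\xi_x,\xi_x'$ be the conditional rules of two solutions. Their average comes from a solution, so it is a barrier rule, with hitting time $T_x$ say. Thus both $\xi_x$ and $\xi'_x$ stop either at $0$ or at $T_x$, and they are determined by their probabilities $\chi(x),\chi'(x)$ of stopping at $0$. Where $\chi(x)\ne\chi'(x)$ we have $0<\E^xT_x<\infty$. For these $x$ let $\omega(x,\cdot)$ be the law of $B_{T_x}$.

Both solutions embed $\nu$, so the signed measure $\lambda=(\chi-\chi')\mu$ satisfies $\lambda=\lambda\omega$. Hence $|\lambda|\le|\lambda|\omega$, and equality holds because the masses agree. Integrating $|y|^2$ gives $\int\E^xT_x\,d|\lambda|(x)=0$, so $\lambda=0$. The last assertion follows from $\chi\mu\le\mu\wedge\nu$.
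\end{proof}

\subsection{The symmetric monotonicity principle}

A \emph{plan} is a probability measure $\Xi$ on rules under which the starting point has law $\mu$ and $\int\nu_\xi\,\Xi(d\xi)=\nu$. Drawing a rule at time $0$ turns a plan into an element of $\T(\mu,\nu)$ with cost $\int\Cost\,d\Xi$. Conversely, conditional rules define a plan. So \eqref{opt} may be posed over plans. For a measure $\lambda$ on $\R^d$, let $\Theta\lambda$ be the average of its images under $G$ with respect to Haar measure.

\begin{definition}
A set $\Gamma$ of rules is \emph{monotone} if the following holds. Whenever $\xi_1,\dots,\xi_n\in\Gamma$, and $\xi_i'$ are rules with the same starting points as $\xi_i$ such that $\Theta\sum\nu_{\xi'_i}=\Theta\sum\nu_{\xi_i}$, we have $\sum\Cost(\xi_i')\ge\sum\Cost(\xi_i)$.
\end{definition}

\begin{proposition}\label{mono}
Every optimal plan is concentrated on a $G$-invariant monotone set.
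\end{proposition}

\begin{proof}
We use the following theorem of Beiglb\"ock and Griessler \cite[Theorem 1.4]{BG}. Suppose that a probability measure on a Polish space minimizes the integral of a Borel cost, with finite value, when the integrals of countably many bounded Borel functions are prescribed. Then it is concentrated on a set $\Gamma$ such that every finitely supported measure on $\Gamma$ minimizes the cost among the finitely supported measures with the same mass and the same integrals.

Apply this on the space of rules, with the constraints that the starting point has law $\mu$ and that $\Theta\int\nu_\xi\,\Xi(d\xi)=\nu$. If $\Xi$ satisfies them, its average over $G$ is a plan with the same cost. An optimal plan is therefore a minimizer, and we get a monotone set $\Gamma$. The set $G\Gamma$ is monotone as well, since the action of $G$ on a rule changes neither $\Cost(\xi)$ nor $\Theta\nu_\xi$.
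\end{proof}

\subsection{A reflection lemma}

Fix a monotone set $\Gamma$, a point $x$, and one of the subspaces $E=E_i$. Assume that $\dim E\ge2$ and that the projection $x_E$ of $x$ on $E$ is not zero. Write
\[
y\lhd z\quad\text{if}\quad z\in O(E)y\ \text{ and }\ \ell(|y-x|)<\ell(|z-x|).
\]
The set of maximal points for this order is $\Lambda_x^E=\{y:y_E\in\R_+x_E\}$ if $\ell$ decreases, and $\Lambda_x^E=\{y:y_E\in-\R_+x_E\}$ if $\ell$ increases.

\begin{lemma}\label{reflect}
Let $\xi,\tilde\xi\in\Gamma$ start from $x$. Let $\sigma$ be regular, and let $\mathsf y$ be a Borel map such that $\mathsf y(z)\lhd z$ for $\sigma$-a.e.\ $z$ and $\mathsf y_\#\sigma\le\nu_{\tilde\xi}$. Then $u_\xi=0$ $\sigma$-a.e.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{pass} there is a stopping time $\theta$ such that, under $\xi$, the law $\zeta$ of $B_\theta$ on $\{\theta<\tau\}$ satisfies $0\neq\zeta\le\sigma$. Let $g_z\in O(E)$ be the reflection that exchanges $z$ and $\mathsf y(z)$, and put
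\[
\Psi_z(w)=c(x,w)-c(x,g_zw).
\]
This function is continuous and vanishes on the mirror of $g_z$. The function $|w-x|^2-|g_zw-x|^2$ is linear in $w$ and also vanishes on the mirror. Hence
\[
\Delta\Psi_z(w)=\ell(|w-x|)-\ell(|g_zw-x|)>0
\]
in the open half-space containing $z$, apart from one removable singularity.

Replace $\xi$ by the rule that stops at $\theta\wedge\tau$. Modify $\tilde\xi$ as follows. When it stops at $y$, restart it with probability $(d\mathsf y_\#\zeta/d\nu_{\tilde\xi})(y)$. In that event, draw $z$ from $\zeta$ conditioned on $\mathsf y(z)=y$. Then draw a continuation of $\xi$ after time $\theta$, conditioned on $\theta<\tau$ and $B_\theta=z$. Follow the image of this continuation under $g_z$ until it meets the mirror, and follow the continuation itself afterwards.

This gives two rules from $x$. The sum of the terminal laws has the same image under $\Theta$ as before. If $\theta'$ is the first time after $\theta$ at which $B$ meets the mirror of $g_{B_\theta}$, the total cost has decreased by
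\[
\E\big[\Psi_{B_\theta}(B_{\tau\wedge\theta'})-\Psi_{B_\theta}(B_\theta);\ \theta<\tau\big].
\]
This is positive by strict subharmonicity; optional stopping is justified by Doob's $L^p$ inequality. This contradicts the monotonicity of $\Gamma$.
\end{proof}

\begin{corollary}\label{axis}
If $\xi,\tilde\xi\in\Gamma$ start from $x$, then $\nu_{\tilde\xi}(\{u_\xi>0\}\setminus\Lambda^E_x)=0$.
\end{corollary}

\begin{proof}
Complete $x_E$ to an orthogonal basis of $E$. Consider the finitely many one-parameter groups $(g_t)$ of rotations, in either sense, of the planes spanned by $x_E$ and another basis vector. For each $y\notin\Lambda_x^E$, one of them satisfies $y\lhd g_{1/n}y$ for all large $n$. It therefore suffices to prove $\int u_\xi\,d\sigma=0$ for a regular $\sigma\le\nu_{\tilde\xi}$ such that $y\lhd g_{1/n}y$ for $\sigma$-a.e.\ $y$ and all $n\ge n_0$, with a fixed group. For $t=1/n$, Lemma \ref{reflect} gives
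\[
0=\int u_\xi\,d(g_{t\#}\sigma)=N\sigma(g_{-t}x)-\int N\sigma(g_{-t}y)\,\nu_\xi(dy).
\]
Let $t\to0$, and use that $N\sigma$ is continuous with at most logarithmic growth.
\end{proof}

In the radial case $E=\R^d$, the set $\Lambda_x:=\Lambda_x^E$ is a half-line. For $y\notin\Lambda_x$, the set $U_y=\{z:y\lhd z\}$ is an open spherical cap centred on $\Lambda_x$, with $y$ on its boundary.

\begin{proposition}\label{caps}
Let $G=O(d)$, and let $\xi\in\Gamma$ be a non-trivial rule from $x\ne0$. Then $Z_\xi\setminus\Lambda_x$ is relatively closed in $\R^d\setminus\Lambda_x$, and $\overline{U_y}\subset Z_\xi$ for every $y\in Z_\xi\setminus\Lambda_x$. If $\ell$ is increasing, then $\nu_\xi(\{x\})=0$.
\end{proposition}

\begin{proof}
Call $y\notin\Lambda_x$ good if $u_\xi=0$ on $U_y$, almost everywhere for surface measure. By Lemma \ref{reflect}, for each $g\in O(d)$ we have $u_\xi(gy)=0$ for $\nu_\xi$-a.e.\ $y\neq x$ with $y\lhd gy$. By Fubini's theorem, $\nu_\xi$-a.e.\ $y\notin\Lambda_x\cup\{x\}$ is good. If $x\notin\Lambda_x$ and $\nu_\xi(\{x\})>0$, then $x$ is good as well: apply the lemma with $\mathsf y\equiv x$ and a multiple of the surface measure on the sphere through $x$.

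Let $K$ be the union of the closed caps $\overline{U_y}$ over $y\in\supp\nu_\xi\setminus\Lambda_x$. Then $K\cup\Lambda_x$ is closed. Each $z\in K$ is a limit of points of caps $U_{y_i}$, where the $y_i$ are good and the angular radii are bounded below. Start Brownian motion at $z$, and consider its first visit after time $t$ to the sphere through $y_i$. The point visited has an absolutely continuous law. For small $t$ and then large $i$, the visit occurs in $U_{y_i}$ and before time $2t$ with probability at least $c_d>0$. By Blumenthal's law, $z$ is regular for $Z_\xi$.

Since $\xi$ is non-trivial, Lemma \ref{barrier} shows that $x$ is not regular for $Z_\xi$. Hence $x\notin K$, which proves the last assertion. Also $K\subset Z_\xi$, by fine continuity.

The measure $\nu_\xi$ vanishes on the open set $\R^d\setminus(K\cup\Lambda_x)$. There $u_\xi$, with the value $+\infty$ at $x$, is nonnegative and superharmonic. So on each component it is either positive or identically zero. Moreover this open set meets each sphere centred at $0$ in a connected set. The remaining assertions follow, using fine continuity at the centres of the caps.
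\end{proof}

\subsection{Optimal stopping when the orbits have dimension at least two}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By Proposition \ref{mono}, almost all conditional rules $\xi_x$ of a solution lie in a monotone set. Intersect the sets $\Lambda_x^{E_i}$ over those $i$ for which $\dim E_i\ge2$ and $x_{E_i}\ne0$. The intersection lies in a subspace of codimension $\sum(\dim E_i-1)=\dim Gx\ge2$, so it is polar. By Corollary \ref{axis}, $\xi_x$ is a barrier rule. Lemmas \ref{barrier} and \ref{unique} finish the proof, with the Borel set $\{(x,y):y\in Z_{\xi_x}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} under condition (1), for $d\ge3$]
The preceding proof, with $G=O(d)$, shows that the solution is unique and that its conditional rules are barrier rules. The rest of the argument uses only these two facts, and is valid for all $d\ge2$.

Put $\chi(x)=\nu_{\xi_x}(\{x\})$. If $\xi_x$ is non-trivial, then by Proposition \ref{caps} the intersection of $Z_{\xi_x}$ with a sphere $\{|y|=s\}$ is empty or is a closed, possibly degenerate, cap centred on $\Lambda_x$. Let $b(x,s)$ be the supremum of $|y-x|$ on this intersection in case (I), and the infimum in case (II). This function is Borel, because it is determined by countably many angles. By uniqueness the law of $(B,\tau)$ is $O(d)$-invariant, so $\chi(x)$ and $b(x,\cdot)$ have versions that depend only on $|x|$. Lemma \ref{barrier} gives the stated form. In case (II), Proposition \ref{caps} gives $\chi\in\{0,1\}$, so there is no randomization.
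\end{proof}

\begin{remark}
In case (I) the randomization at time $0$ cannot be dropped in general. For the minimization problem with $\alpha\le1$ the common mass $\mu\wedge\nu$ does not move \cite[Proposition 2.3]{GKL}.
\end{remark}

\section{The two dimensional problem}\label{sec3}

In this section $d=2$, $G=O(2)$, $c(x,y)=\pm|x-y|^\alpha$ and $p=\max(2,\alpha)$. We identify $\R^2$ with $\mathbb C$. The \emph{axis} is the line $\{z_2=0\}$, \emph{even} means symmetric about the axis, and $\Hp=\{z_2>0\}$. For $x=(\rho,0)$ with $\rho>0$, the half-line $\Lambda=\Lambda_x$ does not depend on $\rho$.

\subsection{Reduction to a countability statement}

\begin{proposition}\label{count}
Let $\Gamma$ be a monotone set of barrier rules. Call $\rho>0$ \emph{exceptional} if there are $\xi,\tilde\xi\in\Gamma$ from $(\rho,0)$ with $\nu_{\tilde\xi}(\{u_\xi>0\})>0$. Then at most countably many $\rho$ are exceptional.
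\end{proposition}

To apply this we need a version of Mokobodzki's theorem on extreme representing measures \cite{Mo}. We include a short proof.

\begin{lemma}\label{choquet}
The terminal law of any rule from $x$ is a mixture of terminal laws of barrier rules from $x$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the convex set of terminal laws of rules from $x$. Suppose that $\xi$ is not a barrier rule. By \eqref{pass} there is a $\theta$ for which the law $\zeta$ of $B_\theta$ on $\{\theta<\tau\}$ satisfies $0\ne\zeta\le\nu_\xi$. Let $\zeta'$ be the law of $B_\tau$ on the same event. It has a larger second moment than $\zeta$. Stopping at $\theta\wedge\tau$ produces $\nu_\xi+\zeta-\zeta'$, and restarting the mass $\zeta$ after $\tau$ produces $\nu_\xi-\zeta+\zeta'$. So $\nu_\xi$ is not extreme in $\mathcal M$.

Put $n(\lambda)=\int(1+|y|^p)d\lambda$. The set $\{t\lambda: t\ge0,\ \lambda\in\mathcal M,\ t\,n(\lambda)\le1\}$ is convex, and it is weakly compact by the compactness of stopping times and Fatou's lemma. Its nonzero extreme points have the form $\lambda/n(\lambda)$ with $\lambda$ extreme in $\mathcal M$. Choquet's theorem, applied to $\nu_\xi/n(\nu_\xi)$, gives the result.
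\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} under condition (1), for $d=2$]
Let $\xi_x$ be the conditional rules of a solution. The barrier rules form a Borel set on which $\xi\mapsto\nu_\xi$ is injective. By Lemma \ref{choquet} and the Jankov--von Neumann selection theorem, there is a measurable family of probability measures $\Xi_x$ on barrier rules from $x$ with $\nu_{\xi_x}=\int\nu_\xi\,\Xi_x(d\xi)$. The plan $\int\Xi_x\,\mu(dx)$ is optimal, so it is concentrated on an $O(2)$-invariant monotone set of barrier rules. By (1) and Proposition \ref{count}, $|x|$ is positive and not exceptional for $\mu$-a.e.\ $x$. Hence, for $\mu$-a.e.\ $x$,
\[
\int_{y\ne x}u_{\xi_x}\,d\nu_{\xi_x}=\iint\Big(\int_{y\ne x}u_\xi\,d\nu_{\tilde\xi}\Big)\,\Xi_x(d\xi)\,\Xi_x(d\tilde\xi)=0 .
\]
Thus $\xi_x$ is a barrier rule, and Lemma \ref{unique} gives uniqueness. The form of the solution follows as for $d\ge3$.
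\end{proof}

The rest of the section proves Proposition \ref{count}, and $\Gamma$ is as in its statement.

\subsection{An exchange inequality}

Let $\xi\in\Gamma$ be a non-trivial rule from $x=(\rho,0)$. Its \emph{barrier} $R$ is the set of regular points of $Z_\xi$, and $T=T_R$. Then $R\subset Z_\xi$, the difference is polar, and $x\notin R$. From any starting point, $T=T_{Z_\xi}$ a.s. We have $T=0$ when starting in $R$, and $T>0$ otherwise. We record two further properties.

\smallskip
(R1) \emph{The set $R$ is even, and $R\cap\Hp$ is nonempty and relatively closed in $\Hp$. With each $z\in R\cap\Hp$, it contains the arc of the circle $\{|w|=|z|\}$ in $\overline\Hp$ that joins $z$ to $\Lambda$.} We call the endpoint on $\Lambda$ the \emph{foot} of the arc. If $R\cap\Hp$ were empty, the second coordinate of $B_\tau$ would vanish, and so would $\E\tau$. The rest follows from Proposition \ref{caps}. In particular $T<\infty$ and $B_T\in R$ a.s.

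\smallskip
(R2) \emph{The function $m(z)=\E^z|B_T|^p$ is finite at $x$, and it is bounded near every $z\notin R$ at which it is finite.} Indeed, under $\P^z$ the process $m(B_{t\wedge T})$ is a continuous martingale, and before time $T$ the path contains a closed loop around $z$. Fix one such loop; $m$ is bounded on it. A Brownian motion started near $z$ cannot leave the enclosed region without meeting the loop, so the strong Markov property bounds $m$ near $z$.

\begin{lemma}\label{exchange}
Let $\xi,\tilde\xi\in\Gamma$ start from $x$, let $\xi',\tilde\xi'\in\Gamma$ start from $x'$, and let $R,R'$ be the barriers of $\xi,\xi'$. Suppose that $\xi$ passes through a measure $\zeta\le C\nu_{\tilde\xi'}$ and that $\xi'$ passes through a measure $\zeta'\le C\nu_{\tilde\xi}$. Suppose also that Brownian motion from $\zeta$ can be stopped no later than $T_R$ with law $\gamma+\eta$, and that Brownian motion from $\zeta'$ can be stopped no later than $T_{R'}$ with law $\gamma+\eta'$, where $\eta$ is carried by $R$ and $\eta'$ by $R'$. Then $\Phi=c(x,\cdot)-c(x',\cdot)$ satisfies
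\[
\int\Phi\,d(\eta-\zeta)\le\int\Phi\,d(\eta'-\zeta').
\]
\end{lemma}

\begin{proof}
Multiply the five measures by a small constant. Let $\gamma_R$ be the law of $B_{T_R}$ under $\P^\gamma$. Under $\P^\zeta$ that law is $\gamma_R+\eta$. Stopping $\xi$ early on the mass $\zeta$ therefore changes its terminal law by $\zeta-\gamma_R-\eta$. In $\tilde\xi$, restart the mass $\zeta'$, move it to $\gamma+\eta'$, and move the part $\gamma$ on to $\gamma_R$. This changes the terminal law by $\gamma_R+\eta'-\zeta'$. The moment conditions persist, since the added paths are pieces of $\xi$ and $\xi'$.

The total change for the two rules from $x$ is $\zeta-\eta-\zeta'+\eta'$. The symmetric construction produces the opposite change for the two rules from $x'$. Monotonicity gives the inequality.
\end{proof}

\subsection{A first order condition}

For a rule from $x=(\rho,0)$ as above, put $F(z)=|z-x|^{\alpha-2}(z_1-\rho)$. Given $s>0$, let $D=\overline{B(x,s)}$ and let $S$ be the hitting time of $\partial D$. For a bounded Borel function $\beta$ on $\partial D$ define, at the points $z\notin D$ where $m$ is finite,
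\begin{equation}\label{H}
H(z)=\E^z[F(B_T);T\le S]+\E^z[\beta(B_S);S<T].
\end{equation}
The next proposition expresses stationarity with respect to $\rho$. The disc $D$ is removed because $F(B_T)$ need not be integrable when $\alpha<1$.

\begin{proposition}\label{first}
Suppose that uncountably many radii are exceptional. Then there are a non-trivial $\xi\in\Gamma$ from some $x=(\rho,0)$, an open disc $O'$ with $x\notin\overline{O'}$ on which $m$ is bounded, and a nonzero regular measure $\sigma$ carried by $(O'\cap\Lambda)\setminus R$, with the following property. For arbitrarily small $s$ there is a bounded even $\beta$ such that $H=F$ $\sigma$-a.e.
\end{proposition}

\begin{proof}
Put $\kappa=\max(1-\alpha,\frac12)<1$. Fix $M$ so large that $L:=M^\kappa\ge2$ and $4L/M\le\frac14$, and put $\eps=1/(200L^2)$. We write $\|\cdot\|$ for total variation.

\smallskip
\emph{Step 1: a convergent sequence of exceptional radii.}
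For each exceptional $\rho$ choose $\xi_\rho,\tilde\xi_\rho$ as in Proposition \ref{count}, and let $x_\rho,T_\rho,m_\rho$ refer to $\xi_\rho$. By Corollary \ref{axis} there is a nonzero regular $\sigma_\rho\le\nu_{\tilde\xi_\rho}$ carried by $\Lambda\cap\{u_{\xi_\rho}>0\}$. By \eqref{pass} and the strong Markov property, $m_\rho<\infty$ $\sigma_\rho$-a.e. Using (R2) and restricting $\sigma_\rho$, we find an integer $m_0$ and open discs $O\ni x_\rho$ and $O'\supset\supp\sigma_\rho$, with rational centres and radii and with disjoint closures, such that
\begin{equation}\label{unif}
m_\rho\le m_0\ \text{ on }O\cup O',\qquad \P^{x_\rho}(T_\rho<\tau_O)\le\eps .
\end{equation}
Uncountably many $\rho$ share the same $m_0,O,O'$.

Let $\mathfrak g$ be the standard Gaussian measure. The triples $(\rho,N\sigma_\rho,T_\rho)$ lie in the separable metrizable space $\R\times C(\R^2)\times L^0(\P^{\mathfrak g})$. So among these radii there is a sequence $\rho_n\to\rho$, with $\delta_n:=|\rho_n-\rho|>0$, along which the triples converge. We use the index $n$ for the objects attached to $\rho_n$, and no index for those attached to $\rho$. Thus $N\sigma_n\to N\sigma$ locally uniformly, $\sigma_n\to\sigma$ weakly, and $T_n\to T$ in probability under every absolutely continuous initial law.

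Put $F_n=(c(x,\cdot)-c(x_n,\cdot))/(\alpha\delta_n)$. Along a subsequence, $F_n$ converges to $F$ or to $-F$, locally uniformly off $x$. The sign does not affect the conclusion, so assume that the limit is $F$. We have
\begin{equation}\label{Fn}
|F_n(z)|\le C(|z-x|+\delta_n)^{\alpha-1}\le C\big((|z-x|+\delta_n)^{-\kappa}+1+|z|^{p-1}\big).
\end{equation}

We now choose $s$. Let $\Sigma_j$ be the circle of centre $x$ and radius $s_j=sM^{-j}$, and let $\mathfrak u_j$ be its uniform probability measure. Put $q(s)=\P^\sigma(S<T)$. Jensen's inequality gives
\[
u_\xi(z)\le\frac1\pi\log\Big(1+\frac{\E|B_\tau-x|}{|z-x|}\Big).
\]
Since $u_\xi$ is subharmonic and vanishes on $R$, it follows that $0<\int u_\xi\,d\sigma\le Cq(s)\log(1/s)$ for small $s$. Hence $q$ cannot decay geometrically along a geometric sequence. So there are arbitrarily small $s$ such that
\begin{equation}\label{choice}
q(Ms)\le2q(s),\qquad \P^{\mathfrak g}(B_T\in\Sigma_0)=0 .
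\end{equation}
Fix such an $s$, so small that $\overline{B(x,Ms)}\subset O$ and that, for all $j\ge0$, Brownian motion from $\Sigma_j$ leaves $O$ before hitting $\Sigma_{j+1}$ with probability at most $\eps$. Constants below may depend on $s$. For $z\in O'$ put
\[
Q(z,\cdot)=\P^z(B_S\in\cdot\,,\ S<T),\qquad V(z)=\E^z[F(B_T);T\le S],
\]
and define $Q_n$ in the same way with $T_n$.

\smallskip
\emph{Step 2: convergence outside $D$.}
We claim that
\begin{equation}\label{small}
\lim_{h\to0}\ \limsup_{n\to\infty}\ \big(\P^{\sigma_n}(T\le h)+\P^\sigma(T_n\le h)\big)=0 .
\end{equation}
Fix $h$, and let $v(z)=\E^ze^{-T/h}$ and $v_n(z)=\E^ze^{-T_n/h}$. These functions take values in $[0,1]$, and they become superharmonic after subtracting $|z|^2/(2h)$. So their Laplacians are measures with uniformly bounded variation on compact sets. For a radial mollifier $\varrho_a$ of radius $a$,
\[
\int v_n\,d(\sigma_i-\sigma_i*\varrho_a)=-\frac12\int(N\sigma_i-N\sigma_i*\varrho_a)\,d\Delta v_n ,
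\]
and the same holds with $v$ or $\sigma$. The integrand on the right has support in a fixed compact set. By equicontinuity it tends to $0$ as $a\to0$, uniformly in $i$. Since $v_n\to v$ in $L^1_{\rm loc}$ and $\sigma_n\to\sigma$ weakly, both $\int v_n\,d\sigma$ and $\int v\,d\sigma_n$ tend to $\int v\,d\sigma$. This tends to $0$ with $h$ because $\sigma(R)=0$. This proves \eqref{small}.

In particular $\sigma_n(R)\to0$ and $\sigma(R_n)\to0$. By \eqref{pass} there are measures $\zeta_n\le\sigma_n$ and $\zeta'_n\le\sigma$ such that $\xi$ passes through $\zeta_n$, $\xi_n$ passes through $\zeta_n'$, and $\|\sigma_n-\zeta_n\|+\|\sigma-\zeta_n'\|\to0$.

Let $\psi_n\ge0$ be continuous functions that converge uniformly to $\psi$ on $\overline{O'}$. Then
\begin{gather}
(\psi_n\zeta_n)Q\ \text{ and }\ (\psi_n\zeta_n')Q_n\ \text{ converge in total variation to }(\psi\sigma)Q,\label{c1}\\
\E^{\psi_n\zeta_n}[F_n(B_T);T\le S]\ \text{ and }\ \E^{\psi_n\zeta'_n}[F_n(B_{T_n});T_n\le S]\ \text{ converge to }\int V\psi\,d\sigma.\label{c2}
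\end{gather}
Indeed, by \eqref{small} we may neglect the event that the barrier or $\Sigma_0$ is hit before a small time $h$. Under either sequence of initial measures, the law of $B_h$ converges in total variation to its law under $\P^{\psi\sigma}$, which is absolutely continuous. Starting from that law, $T_n\to T$ in probability, and $T\neq S$ a.s.\ by \eqref{choice}. This gives \eqref{c1}. It also gives \eqref{c2}, because the integrands are uniformly integrable by \eqref{unif} and \eqref{Fn}.

\smallskip
\emph{Step 3: cancellation inside $D$.}
Fix $\phi\in C(\overline{O'})$ and a large $n$. Let $J$ be the largest integer with $s_J\ge2\delta_n$. For $t\in\R$ put
\[
\zeta=(\phi-t)^+\zeta_n,\qquad\zeta'=(\phi-t)^-\zeta'_n .
\]
Run Brownian motion from $\zeta$ until it hits $R$ or $\Sigma_0$, and from $\zeta'$ until it hits $R_n$ or $\Sigma_0$. In both flows, stop the common part of the two measures that arrive on $\Sigma_0$. What remains is the positive and the negative part of
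\[
\lambda_0=\zeta Q-\zeta'Q_n .
\]
Given $\lambda_j$ with $j<J$, run $\lambda_j^+$ until it hits $R$ or $\Sigma_{j+1}$, and run $\lambda_j^-$ until it hits $R_n$ or $\Sigma_{j+1}$. Again stop the common part of the two arriving measures, and let $\lambda_{j+1}$ be their difference. Finally run $\lambda_J^+$ to $R$ and $\lambda_J^-$ to $R_n$. This is a configuration as in Lemma \ref{exchange}, with $x'=x_n$ and with $\gamma$ the sum of the common parts.

The number $\lambda_J(\Sigma_J)$ depends continuously on $t$. It is nonnegative for $t=\min\phi$ and nonpositive for $t=\max\phi$. Choose $t=t_n$ between these values so that it vanishes. Put $a_j=|\lambda_j(\Sigma_j)|$ and $b_j=\|\lambda_j\|$. Thus $a_J=0$ and $b_1\le b_0$.

The functions $\P^z(T<\tau_O)$ and $\P^z(T_n<\tau_O)$ are superharmonic in $O$. For $j\le J$ we have $|x_n-x|\le s_j/2$, so \eqref{unif} and the Poisson formula bound their means over $\Sigma_j$ by $3\eps$. Hence, for either barrier and $0\le j<J$,
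\begin{equation}\label{loss}
\P^{\mathfrak u_j}(\text{the barrier is hit no later than }\Sigma_{j+1})\le4\eps .
\end{equation}
The harmonic measure of $\Sigma_{j+1}$ from a point of $\Sigma_j$ has a density with respect to $\mathfrak u_{j+1}$ that is within $4/M$ of $1$. In particular $|\lambda_j|\le2b_{j-1}\mathfrak u_j$ for $j\ge1$. By \eqref{loss}, the mass lost to the barriers between $\Sigma_j$ and $\Sigma_{j+1}$ is at most $16\eps b_{j-1}$. Thus, for $1\le j<J$,
\[
a_j\le a_{j+1}+16\eps b_{j-1},\qquad b_{j+1}\le a_j+\frac4Mb_j+16\eps b_{j-1}.
\]
Let $\mathcal B=\sum_{j=0}^JL^jb_j$. The first inequality gives $a_j\le16\eps\sum_{i=j}^{J-1}b_{i-1}$, and so $\sum_{j\ge1}L^ja_j\le32\eps L\mathcal B$. The second then gives
\[
\mathcal B\le(1+L)b_0+\Big(48\eps L^2+\frac{4L}M\Big)\mathcal B\le(1+L)b_0+\frac12\mathcal B .
\]
We conclude that
\begin{equation}\label{decay}
\mathcal B\le3Lb_0,\qquad a_1\le16\eps\mathcal B\le b_0/8 .
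\end{equation}

For $j<J$, the part of $|\lambda_j|$ that is lost before $\Sigma_{j+1}$ lands at distance at least $s_{j+1}$ from $x$. For $j=J$ we have $\delta_n>s_{J+1}/2$. In both cases \eqref{unif} and \eqref{Fn} bound the integral of $|F_n|$ over the mass deposited at this stage by $CL^jb_j$. So Lemma \ref{exchange} and \eqref{decay} give
\[
\Big(\E^\zeta[F_n(B_T);T\le S]-\int F_n\,d\zeta\Big)-\Big(\E^{\zeta'}[F_n(B_{T_n});T_n\le S]-\int F_n\,d\zeta'\Big)\le Cb_0,
\]
with $C$ independent of $n$ and $\phi$. Pass to a subsequence along which $t_n\to t$. By \eqref{c1}, $\lambda_0\to(\phi\sigma)Q-t\omega$ in total variation, where $\omega=\sigma Q$. By \eqref{c2},
\begin{equation}\label{lim}
\int(V-F)(\phi-t)\,d\sigma\le C\,\|(\phi\sigma)Q-t\omega\| .
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
We bound $t$ in terms of $\mathfrak n=\|(\phi\sigma)Q\|$. By the Markov property on $\partial B(x,Ms)$ and \eqref{choice}, $\omega\le2q(Ms)\mathfrak u_0\le4\|\omega\|\mathfrak u_0$. By \eqref{loss}, at least half of $\omega$ reaches $\Sigma_1$, for either barrier. The map $\lambda_0\mapsto\lambda_1(\Sigma_1)$ is $1$-Lipschitz for total variation, so
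\[
a_1\ge\tfrac12|t_n|\,\|\omega\|-\|\lambda_0+t_n\omega\| .
\]
With \eqref{decay}, this gives in the limit $\frac12|t|\,\|\omega\|-\mathfrak n\le\frac18(\mathfrak n+|t|\,\|\omega\|)$, that is, $|t|\,\|\omega\|\le3\mathfrak n$. Insert this in \eqref{lim}, and apply the result to both $\phi$ and $-\phi$. We obtain
\[
\Big|\int(V-F)\phi\,d\sigma\Big|\le C\,\|(\phi\sigma)Q\|\qquad\text{for all }\phi\in C(\overline{O'}).
\]
The measures $(\phi\sigma)Q$ form a subspace of $L^1(\mathfrak u_0)$. By the Hahn--Banach theorem there is a bounded $\beta$ with $\int(V-F+Q\beta)\phi\,d\sigma=0$ for all $\phi$. This says that $H=F$ $\sigma$-a.e. Since $R$ and $D$ are even and $\sigma$ lives on the axis, we may replace $\beta$ by its even part.
\end{proof}

\subsection{Unique continuation}

The following result contradicts the conclusion of Proposition \ref{first}, and so completes the proof of Proposition \ref{count}. Bounding the order of a zero by a number of sign changes is a classical device for planar elliptic equations; see for instance \cite{Al}. The difficulty here is that arcs of $R$ may accumulate at every zero.

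\begin{proposition}\label{ucp}
Let $\xi\in\Gamma$ be a non-trivial rule from $x=(\rho,0)$, and let $m$ be bounded on an open disc $O'$ with $x\notin\overline{O'}$. If $s$ is small enough, then for every bounded even $\beta$ the set $\{y\in(O'\cap\Lambda)\setminus R: H(y)=F(y)\}$ carries no nonzero atomless finite measure.
\end{proposition}

\begin{proof}
Let $w=\pm(z-x)$, with the sign that makes $w$ positive on the part of the axis in $O'$. After a common change of sign of $F$ and $\beta$, we have $F=|w|^{\alpha-2}\re w$. The function $F_0=\re w^{\alpha-1}$ is even and harmonic off $\{w\le0\}$. With $\vartheta=\arg w$,
\begin{equation}\label{expl}
F_0-F=2|w|^{\alpha-1}\sin\frac{\alpha\vartheta}2\,\sin\frac{(2-\alpha)\vartheta}2 .
\end{equation}
The zeros of $F_0-F$ in $\Hp$ form a finite, possibly empty, family of rays from $x$. Each ray contains a point outside $R$, because $x$ is not regular for $R$. By (R1), $R\cap\Hp$ contains a point outside the rays. Take $s$ so small that $D$ misses these finitely many points and $\overline{O'}$.

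Suppose that the set in the statement carries a nonzero atomless finite measure $\sigma$. Put
\[
k=\operatorname{sign}(2-\alpha)\,(H-F_0).
\]
Choose a small disc $W\subset O'\setminus\{0\}$, centred on the axis, with $\sigma(W)>0$. On $W$ the function $k$ is bounded and even, and $k=0$ $\sigma$-a.e. The process $k(B_{t\wedge T\wedge\tau_W})$ is a continuous martingale. By \eqref{expl},
\begin{equation}\label{holes}
-Cz_2^2\le k(z)\le-z_2^2/C\qquad\text{for }z\in R\cap W .
\end{equation}
In $W\cap\Hp$ the function $k$ is harmonic off $R$, and it is continuous because the points of $R$ are regular.

By Egorov's theorem there is a set $Y\subset(W\cap\Lambda)\setminus R$ with $\sigma(Y)>0$ such that $k=0$ on $Y$ and
\begin{equation}\label{thin}
\sup_{z\in Y}\P^z(T<\tau_{B(z,r)})\to0\qquad(r\to0).
\end{equation}
Let $\mathcal O$ be the set of points of the axis in $W$ that have a neighbourhood in which $R$ lies in the axis and $k$ has nontangential limit $0$ from $\Hp$ at Lebesgue-a.e.\ point of the axis. This is an open subset of the axis. Since $Y$ is uncountable, we can fix $y\in Y$ that is an accumulation point of $Y$ and is not an endpoint of a component of $\mathcal O$.

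\smallskip
\emph{Step 1: for every $n\ge2$, all $z\in R$ near $y$ satisfy $|z_2|\le|z-y|^n$.}
Suppose that $z\in R$, $r=|z-y|$ and $|z_2|>r^n$. Brownian motion from $y$ hits $B(z,r^n/2)$ before leaving $B(z,\sqrt r)$ with a probability that tends to $1/(2n-1)$ as $r\to0$. With a fixed positive probability it then makes a loop around $z$ inside $B(z,r^n)$. By (R1) this loop meets $R$. For small $r$ this contradicts \eqref{thin}.

By \eqref{holes}, the supremum $\delta(r)$ of $|k|$ on $R\cap B(y,r)$ is therefore $O(r^n)$ for every $n$.

\smallskip
\emph{Step 2: $k(z)=O(|z-y|^n)$ for every $n$.}
Let $k_r$ be the Poisson integral of $k|_{\partial B(y,r)}$, and let $I(r)^2$ be the mean of $k^2$ over this circle. Write $\tau_r=\tau_{B(y,r)}$ and $q_r(z)=\P^z(T<\tau_r)$. We have
\[
k(z)-k_r(z)=\E^z[k(B_T)-k(B_{\tau_r});\,T<\tau_r].
\]
For $|z-y|\le r/2$ the Poisson kernel is at most $3$, so the Cauchy--Schwarz inequality gives
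\begin{equation}\label{approx}
|k(z)-k_r(z)|\le\delta(r)+\sqrt{3q_r(z)}\,I(r).
\end{equation}
Since $q_r$ is superharmonic, its mean over $\partial B(y,r/2)$ is at most $q_r(y)$, which tends to $0$.

Fix $n$. In the direct sum of $\R$ and the space of even $L^2$ functions on the unit circle, put
\[
v_j=\big(2^{-(n+1/2)j},\ k(y+2^{-j}e^{i\vartheta})\big).
\]
Let $\mathsf D$ multiply the first component by $2^{-n-1/2}$, and $\cos l\vartheta$ by $2^{-l}$ for $l\ge0$. All its eigenvalues are simple, and \eqref{approx} gives $v_{j+1}=\mathsf Dv_j+o(|v_j|)$. By Lemma \ref{perron}, $v_j/|v_j|$ approaches a single eigenspace.

Suppose that this eigenspace is spanned by $\cos l\vartheta$. Take $y'\in Y\setminus\{y\}$ tending to $y$, and $r=2^{-j}$ with $r/4<|y'-y|\le r/2$. Since $y'$ lies on the axis, $|k_r(y')|\ge(4^{-l}-o(1))|v_j|$. On the other hand $k(y')=0$, and $q_r(y')\to0$ by \eqref{thin}. So \eqref{approx} gives $k_r(y')=o(|v_j|)$, a contradiction. The eigenspace is therefore the first component. Hence $I(2^{-j})=O(2^{-nj})$, and \eqref{approx} gives the claim.

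\smallskip
\emph{Step 3: the case $y\in\mathcal O$.}
Near $y$, the function $k|_\Hp$ extends to a harmonic function by odd reflection. By Step 2 it vanishes on a half-disc at $y$. Let $\Omega$ be the component of $\Hp\setminus(R\cup D)$ that contains this half-disc. By Harnack's principle $m$ is finite on $\Omega$. So $k$ is harmonic there, and $k\equiv0$ on $\Omega$.

The zero rays of $F_0-F$ cut $\Hp\setminus D$ into finitely many open connected sectors. We claim that a sector which meets $\Omega$ is contained in $\Omega$. Otherwise it meets $R$, and by (R1) it contains a nondegenerate arc of $R$. Brownian motion from a point of $\Omega$ in the sector then hits $R$ before leaving the sector with positive probability. On this event $k(B_T)=0$, because the martingale $H(B_{t\wedge T\wedge S})$ is continuous. But $k=\pm(F-F_0)\neq0$ at the points of $R$ in the sector. This proves the claim.

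Each ray contains a point outside $R\cup D$, so a sector adjacent to one contained in $\Omega$ also meets $\Omega$. Hence all sectors lie in $\Omega$. This is impossible, since one of them contains a point of $R$.

\smallskip
\emph{Step 4: the case $y\notin\mathcal O$.}
Now points of the axis outside $\mathcal O$ accumulate at $y$ from both sides. By (R1) and Fatou's theorem there are points $y^-<y<y^+$ of the axis, close to $y$, each of which is of one of two types. Either it is the foot of an arc of $R$, or $k$ has a nonzero nontangential limit there.

For small $h>0$, let $\Pi\subset W$ be the closed curvilinear rectangle bounded by the axis, the line $\{z_2=h\}$ and the circles $\{|z|=|y^\pm|\}$. On each lateral side, without its foot, one of two things happens. Either the side lies in $R$, or $k$ has constant sign and is bounded away from $0$ on it.

On the top side $k$ is continuous, is nonzero at the two ends and on $R$, and is real analytic off $R$. So it has finitely many zeros there, of finite total multiplicity $n_0$. Fix $n$ with $2n-2>n_0$, and put
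\[
k^\eta=k-\eta\re(z-y)^{2n},\qquad\eta>0 .
\]
In a double sector around the axis with vertex $y$ we have $\re(z-y)^{2n}\ge0$, and outside it $|z-y|^{2n}\le Cz_2^2$. By \eqref{holes}, for small $\eta$ we get $k^\eta\le0$ on $R\cap\Pi$, with strict inequality off the axis. For small $\eta$, therefore, $k^\eta$ has no zero on the lateral sides in $\Hp$, and by Rolle's theorem it has at most $n_0$ zeros on the top. Thus $k^\eta$ is continuous on the arc $\mathcal L=\partial\Pi\cap\Hp$ and has at most $n_0$ zeros there. Fix such an $\eta$.

By Step 2 there is a small $r_1>0$ such that, for $j=1,\dots,2n-1$, the function $k^\eta$ has the sign $(-1)^{j+1}$ on the segment
\[
\{y+re^{ij\pi/(2n)}:0<r\le r_1\}.
\]
Start Brownian motion at the outer end of this segment. Stop it when it hits $R$ or the boundary of the union of $\Pi$ and its mirror image. With positive probability the bounded continuous martingale $k^\eta(B_t)$ never vanishes, and almost surely the path avoids $y^\pm$. Fold one such path into $\Pi$. This gives a path $\gamma_j$ on which $k^\eta$ has the sign $(-1)^{j+1}$, and which ends on $\mathcal L$ or on $R$.

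For odd $j$ the path cannot end on $R$. If $j$ is even and $\gamma_j$ ends on $R$, prolong it along the arc given by (R1) until it reaches the axis. We still have $k^\eta\le0$ on the prolonged path. No path contains $y$, since $k^\eta(y)=0$ and $y\notin R$. So all of them avoid a closed disc $\overline{B(y,r_2)}$ with $r_2<r_1$. Extend each $\gamma_j$ backwards along its segment to $\partial B(y,r_2)$.

We now have paths in the closed Jordan region $\Pi\setminus B(y,r_2)$. They start in order on the half-circle, and paths of opposite parity are disjoint. The odd paths end on $\mathcal L$. By the Jordan curve theorem an even path $\gamma_j$ cannot end on the axis, since it would cross $\gamma_{j-1}$ or $\gamma_{j+1}$. Hence all the paths end on $\mathcal L$, and for the same reason their endpoints come in order. So $k^\eta$ has at least $2n-2>n_0$ zeros on $\mathcal L$, a contradiction.
\end{proof}

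\section{Non-uniqueness when the source charges a circle}\label{sec4}

The next proposition shows that (2) implies (1), and completes the proof of Theorem \ref{main}.

\begin{proposition}\label{nonuniq}
Let $c(x,y)=\pm|x-y|^\alpha$, and let $\mu\in\mathcal P_p$ be radial with $\mu(\{|x|=\rho\})>0$, where $\rho=0$ or $d=2$. Then there is a radial $\nu\in\mathcal P_p$ for which the minimization problem \eqref{opt} has two different solutions. If $\mu$ has compact support, then $\nu$ can be chosen with compact support disjoint from that of $\mu$.
\end{proposition}

\begin{proof}
Take $r>\rho$, with $\supp\mu\subset B(0,r)$ if the support is compact, and let $O=B(0,3r)$. Put
\[
\tilde c(x,y)=c(x,y)-\E^yc(x,B_{\tau_O}),\qquad\psi(y)=\min_{|x|=\rho}\tilde c(x,y).
\]
Both functions are continuous, invariant under $O(d)$, and zero for $y\notin O$. For $|x|=\rho$ consider the compact set
\[
Y_x=\{y:\ r\le|y|\le2r,\ \tilde c(x,y)=\psi(y)\}.
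\]
If $\rho=0$, it is the whole shell. If $d=2$, then by invariance it meets every circle centred at $0$ with radius in $[r,2r]$, so it has positive length. In both cases $Y_x$ is not polar, and $\P^x(T_{Y_x}<\tau_O)>0$.

Let $\mathcal A$ be the compact convex set of stopping times with $B_0\sim\mu$, $\tau\le\tau_O$ and $|B_\tau|\ge r$. Choose an $O(d)$-invariant minimizer $\tau^*\in\mathcal A$ of
\[
\mathcal I(\tau)=\E[\tilde c(B_0,B_\tau)-\psi(B_\tau)].
\]
On $\{|B_0|=\rho\}$ the integrand is nonnegative, and it vanishes if $B_\tau\in Y_{B_0}\cup\partial O$. On this event we modify $\tau^*$ in two ways. Let $\theta$ be the exit time from the ball of centre $B_0$ and radius $(r-\rho)/2$, and let $A$ be the event that $\theta$ is below its median. Then $A$ has probability $\frac12$ and is independent of $B_0$ and of the path after $\theta$. Let $\tau_1=T_{Y_{B_0}}\wedge\tau_O$ on $A$ and $\tau_1=\tau_O$ off $A$. Define $\tau_2$ in the same way with the complement of $A$. These are two different minimizers of $\mathcal I$, with the same radial terminal law $\nu$.

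Every $\tau\in\T(\mu,\nu)$ has the same expected occupation measure as $\tau_1$. It therefore spends no time outside $\overline O$, and so it belongs to $\mathcal A$. By the strong Markov property,
\[
\E\,c(B_0,B_\tau)=\mathcal I(\tau)+\int\psi\,d\nu+\E\,c(B_0,B_{\tau_O}).
\]
The last two terms do not depend on $\tau$, so both $\tau_1$ and $\tau_2$ solve \eqref{opt}.
\end{proof}

\begin{remark}\label{false}
In the plane, let $\mu$ be the average of the uniform laws on the unit circle and on the disc $B(0,2)$, and take $\nu$ from Proposition \ref{nonuniq}. Both measures have compact support, and all the conditions \eqref{old} hold. Nevertheless there are two solutions, and their average is randomized. Thus \cite[Theorem 1.1]{GKL} does not extend to $d=2$ under its original hypotheses.
\end{remark}

\section{Appendix: Perturbed linear recurrences}

The following is a form of the classical Poincar\'e--Perron theorem.

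\begin{lemma}\label{perron}
Let $(e_l)_{l\ge0}$ be an orthonormal basis of a Hilbert space, and let $\mathsf De_l=t_le_l$ with $t_0>t_1>\cdots\to0$. Suppose that $v_{j+1}=\mathsf Dv_j+o(|v_j|)$, and that $|v_j|\ge t^j$ for some $t>0$. Then there is an $l$ with $|\langle v_j,e_l\rangle|/|v_j|\to1$.
\end{lemma}

\begin{proof}
Fix $l$. Let $p_j$ and $q_j$ be the norms of the projections of $v_j$ on the span of $e_0,\dots,e_l$ and on its orthogonal complement. For some $\eps_j\to0$,
\[
p_{j+1}\ge t_lp_j-\eps_j(p_j+q_j),\qquad q_{j+1}\le t_{l+1}q_j+\eps_j(p_j+q_j).
\]
Fix $\vartheta\in(t_{l+1}/t_l,1)$ and $C>0$. If $j$ is large and $q_j\le Cp_j$, then
\[
q_{j+1}/p_{j+1}\le\vartheta\,q_j/p_j+O(\eps_j)\le C .
\]
Hence either $q_j/p_j\to0$ or $p_j/q_j\to0$. In the second case $\limsup|v_{j+1}|/|v_j|\le t_{l+1}$, which is impossible once $t_{l+1}<t$. The least $l$ for which the first case occurs has the required property.
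\end{proof}

\end{document}
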